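\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mc}{\mathcal}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\sh}{\mathsf{h}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}

\title[Heat propagation on forms]{Heat propagation on forms beyond Abelian covers}
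\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the long-time decay of the heat kernel on differential forms on covers of closed manifolds. Lott and L\"uck conjectured that its exponents, the Novikov--Shubin invariants, are positive and rational, as they are on Abelian covers. The counterexamples known to us are not aspherical and have deck groups of exponential growth. We compute these exponents in every degree for all torus bundles over tori whose Lyapunov exponents have full rank. The answer is given by the persistent homology of a filtered simplex, and it is transcendental for an explicit closed aspherical $5$-manifold. We also show that both positivity and rationality fail for every group of polynomial growth that is not virtually Abelian, and that positivity fails for a finite aspherical complex. The proofs combine Floquet theory along a normal Abelian subgroup with tunnelling estimates along the orbits of the Floquet parameter.
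\end{abstract}

\maketitle

\section{Introduction}

\subsection{Decay on torus bundles}\label{ss:results-torus}

Let $M_0$ be a closed connected Riemannian manifold, and let $M\to M_0$ be a normal cover with deck group $\Gamma$ and fundamental domain $D$. We write $H_p(t,\cdot,\cdot)$ for the heat kernel of the Hodge Laplacian on $p$-forms on $M$, and $\Tr_\Gamma A=\Tr(\mathbf 1_DA\mathbf 1_D)$ for the von Neumann trace. The heat trace converges to the $L^2$-Betti number $b_p^{(2)}$, and we are interested in the remainder
\[
\Theta_p(t):=\int_D\tr H_p(t,w,w)\,\dd\vol(w)-b_p^{(2)}.
\]
Let $\dd_p$ be the exterior derivative on $p$-forms. Its \emph{spectral density} and its \emph{Novikov--Shubin invariant} are
\[
F_p(\lambda):=\Tr_\Gamma\mathbf 1_{(0,\lambda^2]}(\dd_p^*\dd_p),\qquad
\nu_p:=\liminf_{\lambda\to0}\frac{\log F_p(\lambda)}{\log\lambda}\in[0,\infty].
\]
The number $\nu_p$ is denoted by $\alpha_{p+1}$ in \cite{Luck}, and it does not depend on the metric. The Hodge decomposition gives
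\begin{equation}\label{eq:laplace}
\Theta_p(t)=\int_0^\infty e^{-t\lambda^2}\,\dd(F_{p-1}+F_p)(\lambda),
\end{equation}
so the decay exponent of $\Theta_p$ is $\frac12\min(\nu_{p-1},\nu_p)$. Unless stated otherwise, $M$ is the universal cover.

If $\Gamma=\Z^d$, Floquet theory gives $\nu_0=d$, and every finite $\nu_p$ is a positive rational number. Lott and L\"uck \cite{LL} conjectured that finite Novikov--Shubin invariants are always positive and rational. This is false in general, but to our knowledge it has remained open for aspherical spaces and for nilpotent deck groups, see \S\ref{ss:related}.

We begin with the following aspherical manifolds. Given $k\geq1$ and a representation $\rho\colon\Z^k\to\mathrm{GL}_d(\Z)$, let
\[
M_\rho:=(\R^k\times\R^d/\Z^d)/\Z^k
\]
be the associated torus bundle over $\R^k/\Z^k$. Its fundamental group is $\Z^d\rtimes_\rho\Z^k$. The logarithms of the moduli of the joint eigenvalues of $\rho$, repeated with multiplicity, extend to linear forms $\chi_1,\dots,\chi_d$ on $\R^k$ with sum zero. These are the \emph{Lyapunov exponents}. We say that they have \emph{full rank} if they span $(\R^k)^*$. For $k=1$, this means that the monodromy has positive entropy. Set
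\[
\fa:=\{(\chi_1(s),\dots,\chi_d(s)):s\in\R^k\}\subset\R^d.
\]

For $x\in\R^d_+:=[0,\infty)^d$, write $|x|=\sum_ix_i$, and consider the compact polytope $P_x:=(x+\fa)\cap\R_+^d$. It defines an increasing family of subcomplexes of the simplex with vertices $1,\dots,d$:
\[
f_x(I):=\min_{y\in P_x}\sum_{i\in I}y_i,\qquad
K_r(x):=\{I\subset\{1,\dots,d\}:f_x(I)\leq r\},\quad r\geq0.
\]
Let $\beta_p(x)$ be the longest lifetime of a reduced homology class of degree $p-1$ in this family. That is, $\beta_p(x)$ is the least $b\geq0$ such that
\[
\widetilde H_{p-1}(K_r(x);\R)\longrightarrow\widetilde H_{p-1}(K_{r+b}(x);\R)
\]
vanishes for all $r\geq0$. Our first result gives the decay rate in every degree.

\begin{theorem}\label{thm:main}
Assume that the Lyapunov exponents of $\rho$ have full rank. Then, for every metric on $M_\rho$ and every $p$,
\begin{equation}\label{eq:main}
\nu_p=\inf\{|x|:x\in\R^d_+,\ \beta_p(x)\geq1\}\in[1,\infty].
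\end{equation}
More precisely, there is $C>0$ such that, for small $\lambda>0$,
\begin{equation}\label{eq:two-sided}
\lambda^{\nu_p}|\log\lambda|^{-C}\leq F_p(\lambda)\leq\lambda^{\nu_p}|\log\lambda|^{C}
\end{equation}
if $\nu_p<\infty$, and $F_p(\lambda)\leq\exp(-\lambda^{-1/C})$ if $\nu_p=\infty$. Consequently, if $\nu:=\min(\nu_{p-1},\nu_p)$ is finite, then for large $t$ and a possibly larger $C$,
\[
t^{-\nu/2}(\log t)^{-C}\leq\Theta_p(t)\leq t^{-\nu/2}(\log t)^C.
\]
\end{theorem}

The formula has the following meaning. The monodromy acts on the Floquet parameters of $\Z^d$. In logarithmic coordinates, $P_x$ is the part of an orbit that lies near the trivial character. Such orbits have weight about $e^{-|x|}$, and tunnelling across $P_x$ produces a singular value of $\dd_p$ of size about $e^{-\beta_p(x)}$. The exponent is the best compromise between these two quantities.

For example, suppose that $k=d-1$, as for cusp cross-sections of Hilbert modular varieties. Then $K_r(x)$ is the boundary of the simplex for $r<|x|$. Hence $\nu_{d-1}=1$, and the other invariants are infinite. In particular $\nu_1=1$ for Sol $3$-manifolds. For $1$-forms on an arbitrary mapping torus, \eqref{eq:main} can also be made explicit.

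\begin{theorem}\label{thm:one-forms}
Let $A\in\mathrm{GL}_d(\Z)$ have Lyapunov exponents $\chi_1\geq\dots\geq\chi_d$ and entropy $h=\sum_{\chi_i>0}\chi_i>0$. Set $\chi_*=\min(\chi_1,-\chi_d)$. Then the mapping torus of $A$ satisfies $\nu_0=\infty$ and
\[
\nu_1=\min_{\tau\geq1/\chi_*}\Big(h\tau+\sum_{i=1}^d\max(0,1-\tau|\chi_i|)\Big).
\]
\end{theorem}

\begin{corollary}\label{cor:transcendental}
The rationality conjecture is false for closed aspherical manifolds. The mapping torus of
\[
\begin{pmatrix}2&1\\1&1\end{pmatrix}\oplus\begin{pmatrix}3&1\\2&1\end{pmatrix}
\]
is a closed aspherical $5$-manifold with $\Theta_1(t)=t^{-\nu_1/2+o(1)}$, where
\[
\nu_1=3-\frac{\log\big((3+\sqrt5)/2\big)}{\log(2+\sqrt3)}=2.269\ldots
\]
is transcendental. Moreover, the transcendental values of $\nu_1$ on $5$-dimensional solvmanifolds are dense in $[2,3]$.
\end{corollary}

\subsection{Decay on nilpotent covers}\label{ss:results-nilpotent}

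The groups above have exponential growth. On functions, covers of polynomial growth behave like Abelian covers, and $\nu_0$ is the degree of growth. Our next result shows that, on forms, the Abelian picture extends to no other group of polynomial growth.

\begin{theorem}\label{thm:nilpotent}
Let $\Gamma$ be a finitely generated virtually nilpotent group that is not virtually Abelian.
\begin{enumerate}[label=(\roman*),itemsep=4pt]
\item There is a closed manifold with fundamental group $\Gamma$ such that $\nu_3=0$ and $\Theta_4(t)\geq c(\log t)^{-2}$ for large $t$, with $c>0$.
\item There is a closed manifold with fundamental group $\Gamma$ such that
\[
\nu_3=\frac{7}{17+3\sqrt2},\qquad \Theta_4(t)\asymp t^{-\nu_3/2}\quad(t\to\infty).
\]
\end{enumerate}
Hence, for a finitely generated virtually nilpotent group, each half of the Lott--L\"uck conjecture holds for all its covers if and only if the group is virtually Abelian.
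\end{theorem}

Novikov--Shubin invariants are also defined for finite complexes, see \S\ref{ss:density}. For an aspherical complex they are invariants of the fundamental group. The logarithmic decay of Theorem \ref{thm:nilpotent} can be transferred to this setting.

\begin{theorem}\label{thm:aspherical}
There is a finite aspherical $5$-dimensional complex such that $F_4(\lambda)\geq c|\log\lambda|^{-2}$ for small $\lambda$, with $c>0$. In particular, a group with a finite classifying space can have a vanishing Novikov--Shubin invariant.
\end{theorem}

We do not know whether the complex in Theorem \ref{thm:aspherical} can be replaced by a closed aspherical manifold, and we do not determine the logarithmic factors in \eqref{eq:two-sided}.

\subsection{Related results}\label{ss:related}

The long-time behavior of the scalar heat kernel on Abelian covers was described by Lott \cite{Lott99} and by Kotani and Sunada \cite{KS}. Mu\~noz-Thon \cite{MT} refined these expansions and extended them to horizontal Laplacians on principal bundles, and Katsuda \cite{Katsuda} studies scalar expansions on nilpotent covers. Our starting point is the scheme of \cite{MT}: decompose by Floquet theory, discard the modes with a spectral gap, and analyze the lowest remaining eigenvalue. In \cite{MT} that eigenvalue has a nondegenerate minimum, which yields the rate $t^{-d/2}$. Here the Floquet parameter moves under the rest of the group, and the relevant eigenvalue is not given by a Taylor expansion.

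For forms, the Abelian case goes back to Lott \cite{Lott92}. Novikov--Shubin invariants have been computed or estimated for $3$-manifolds \cite{LL}, for locally symmetric spaces of noncompact type \cite{Olbrich}, and for classes of graded nilpotent groups \cite{Rumin}. All finite values found there are rational. For Sol $3$-manifolds, \cite{LL} gives $\nu_1\geq1$. Positivity for aspherical spaces whose fundamental group has a normal subgroup $\Z^d$, $d\geq1$, is due to L\"uck, Reich and Schick \cite{LRS}. We refer to \cite[Chapter 2]{Luck} for further background.

The positivity conjecture was disproved by Grabowski \cite{Grabowski}, and irrational values over lamplighter groups appear in unpublished work of Grabowski and Vir\'ag. Kotowski and Vir\'ag \cite{KV} found group ring elements with spectral density of order $|\log\lambda|^{-2}$ over several groups, including lattices in Sol. These works are the closest to Theorem \ref{thm:nilpotent}. They concern groups of exponential growth, and they lead to spaces obtained by attaching cells along a chosen group ring element, which are not aspherical. In Theorem \ref{thm:main} no operator is chosen: the decay is that of the Hodge Laplacian of a solvable Lie group.

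Several ingredients of our proofs have antecedents. The link between exponentially small singular values and persistent homology is known for Witten Laplacians \cite{LNV}. The averaged Poincar\'e operator in \S\ref{ss:singular} is that of Iwaniec and Lutoborski \cite{IL}. Up to signs, the operator in \S\ref{ss:log} is a block of the magnetic Hamiltonian of graphene, and our quasimodes are its zeroth Landau level at small flux, see \cite{BZ}. Theorem \ref{thm:aspherical} uses graph-wreath products \cite{KM} and an equivariant version of the computation of the $L^2$-homology of Artin groups by Davis and Leary \cite{DL}.

\subsection{Organization of the article}
Section \ref{s:prelim} recalls the properties of spectral densities and proves two elementary lemmas on normed complexes. In Section \ref{s:torus} we study torus bundles and prove the results of \S\ref{ss:results-torus}. The key estimate is Proposition \ref{prop:singular}. In Section \ref{s:nilpotent} we study two operators over the Heisenberg group and deduce the results of \S\ref{ss:results-nilpotent}.

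\section{Spectral densities and normed complexes}\label{s:prelim}

\subsection{Spectral densities}\label{ss:density}

A matrix $T$ over $\C\Gamma$ defines a bounded equivariant operator between finite sums of copies of $\ell^2(\Gamma)$. We set
\[
F_T(\lambda):=\Tr_\Gamma\mathbf 1_{[0,\lambda^2]}(T^*T).
\]
For a $\Gamma$-cover of a finite complex with cellular differentials $c_p$, we put $F_p:=F_{c_{p+1}}-F_{c_{p+1}}(0)$ and define $\nu_p$ as before. Two functions $F,F'$ are \emph{equivalent} if $F(\lambda/C)\leq F'(\lambda)\leq F(C\lambda)$ for some $C$ and all small $\lambda$. We use the following facts from \cite[Chapter 2]{Luck}.

\begin{enumerate}[label=(F\arabic*),itemsep=4pt]
\item Up to equivalence, $F_p$ is a homotopy invariant, and for closed manifolds its cellular and analytic definitions agree \cite{GS,Efremov}.
\item The function $F_T$ is unchanged if $\Gamma$ is replaced by a larger group. It is multiplied by the index if traces are taken with respect to a subgroup of finite index.
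\item One has $F_{ST}(\lambda)\leq F_S(\sqrt\lambda)+F_T(\sqrt\lambda)$. If $T$ has dense range, then $F_S(\lambda)\leq F_{ST}(\|T\|\lambda)$. Composing $T$ with invertible operators does not change the equivalence class of $F_T$.
\item Let $q$ be an equivariant orthogonal projection. If $\|Tu\|\leq\lambda\|u\|$ on the range of $q$, then $F_T(\lambda)\geq\Tr_\Gamma q$. If $\|Tu\|>\lambda\|u\|$ for all nonzero $u\in\ker q$, then $F_T(\lambda)\leq\Tr_\Gamma q$. This holds in any von Neumann algebra with a finite trace.
\end{enumerate}

\subsection{Filling constants}

Let $(\mc C,\dd)$ be an exact cochain complex of normed spaces, with $\dd$ possibly unbounded. Its \emph{filling constant} in degree $p$ is
\[
\kappa_p(\mc C):=\sup_{\substack{\eta\in\mc C^{p+1},\ \dd\eta=0\\ \|\eta\|\leq1}}\ \inf\{\|\omega\|:\dd\omega=\eta\}.
\]
For finite-dimensional Hilbert spaces, it is the inverse of the least nonzero singular value of $\dd$ in degree $p$, or zero if there is none.

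\begin{lemma}\label{lem:homotopy}
Let $\phi\colon\mc C\to\mc C'$ and $\phi'\colon\mc C'\to\mc C$ be chain maps between exact complexes, with $1-\phi'\phi=\dd\sh+\sh\dd$. If $\phi,\phi',\sh$ have norm at most $B$, where $B\geq1$, then $1+\kappa_p(\mc C)\leq2B^2(1+\kappa_p(\mc C'))$.
\end{lemma}

\begin{proof}
If $\eta$ is closed and $\dd\omega'=\phi\eta$, then $\phi'\omega'+\sh\eta$ is a primitive of $\eta$. Hence $\kappa_p(\mc C)\leq B^2\kappa_p(\mc C')+B$.
\end{proof}

\subsection{The weighted simplex}

For $x\in\R_+^d$, let $\mc S_x$ be the augmented cochain complex of the simplex with vertices $1,\dots,d$. We place the basis vector $\epsilon_I$ in degree $|I|$, and we declare the $\epsilon_I$ orthogonal with $\|\epsilon_I\|=e^{-f_x(I)}$. This complex is exact.

\begin{lemma}\label{lem:simplex}
The function $\beta_p$ is Lipschitz and homogeneous of degree one on $\R_+^d$, and $\beta_p(x)\leq|x|$. Moreover, $1+\kappa_p(\mc S_x)\asymp e^{\beta_p(x)}$, with constants depending only on $d$.
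\end{lemma}

\begin{proof}
Homogeneity is clear, and $K_r(x)$ is the whole simplex for $r\geq|x|$. By linear programming duality,
\[
f_x(I)=\max\{\langle w,x\rangle:w\in\fa^\perp,\ w\leq\mathbf 1_I\}.
\]
The maximum is attained at a vertex of a polyhedron independent of $x$, so $f_x(I)$ is Lipschitz in $x$. If $|f_x-f_{x'}|\leq\varepsilon$, then $K_r(x')\subset K_{r+\varepsilon}(x)\subset K_{r+2\varepsilon}(x')$ for all $r$. Thus $|\beta_p(x)-\beta_p(x')|\leq2\varepsilon$.

For the last claim we transpose, which preserves singular values. Up to a constant factor, $\kappa_p(\mc S_x)$ is the least $\kappa$ such that every reduced $(p-1)$-cycle $z$ bounds a chain of norm at most $\kappa\|z\|$, where
\[
\|z\|=\max_I|z_I|e^{f_x(I)}.
\]
We write $|z|=\max_I|z_I|$. All constants below are uniform because the simplex has finitely many subcomplexes.

For each subcomplex $K$, fix a linear projection $Q_K$ from the space of cycles onto the cycles supported in $K$. Then $z-Q_Kz$ depends only on the coefficients of $z$ outside $K$, so $|z-Q_Kz|\leq C\max_{I\notin K}|z_I|$. Let $r_1<\dots<r_m$ be the values of $f_x$, and put $Q_j=Q_{K_{r_j}(x)}$ and $Q_0=0$. If $\|z\|\leq1$, then $z$ is the sum of the cycles $z_j=(Q_j-Q_{j-1})z$. Each $z_j$ is supported in $K_{r_j}(x)$ and satisfies $|z_j|\leq Ce^{-r_j}$. It therefore bounds a chain $w_j$ in $K_{r_j+\beta_p(x)}(x)$ with $|w_j|\leq Ce^{-r_j}$. Thus $\|w_j\|\leq Ce^{\beta_p(x)}$, which proves the upper bound.

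Conversely, let $0\leq b<\beta_p(x)$. For some $r$ there is a cycle $z$ in $K_r(x)$ that does not bound in $K_{r+b}(x)$, and we may take $z$ from a fixed finite list. Then $\|z\|\leq Ce^r$, while every chain with boundary $z$ has a coefficient of modulus at least $1/C$ outside $K_{r+b}(x)$. Hence $\kappa_p(\mc S_x)\geq e^b/C$. If $\beta_p(x)=0$, the lower bound is trivial.
\end{proof}

\section{Torus bundles}\label{s:torus}

Throughout this section, the Lyapunov exponents of $\rho$ have full rank, and constants depend only on $\rho$ and on the choices made below.

\subsection{Floquet reduction}

The real Zariski closure of $\rho(\Z^k)$ is an Abelian Lie group with finitely many components. After passing to a subgroup of finite index of $\Z^k$, we may therefore assume that $\rho$ extends to a homomorphism $\R^k\to\mathrm{SL}_d(\R)$. This does not change $\fa$, and by (F2) it multiplies $F_p$ by a constant. By (F1), we may give the universal cover $M=\R^k_s\times\R^d_v$ the metric
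\[
|\dd s|^2+|\rho(-s)\dd v|^2,
\]
which is left-invariant on $\R^d\rtimes\R^k$. The norm of a covector $\xi\in(\R^d)^*$ above $s$ is $|\xi|_s=|\rho(s)^\top\xi|$.

Choose a basis $e_1,\dots,e_d$ of $(\R^d)^*$ such that $e_i$ lies in the Lyapunov subspace of $\rho^\top$ with exponent $\chi_i$, and choose the Euclidean structure for which it is orthonormal. The Jordan decomposition gives
\begin{equation}\label{eq:jordan}
C^{-1}\langle s\rangle^{-d}\leq\frac{|\xi|_s}{\big(\sum_i\xi_i^2e^{2\chi_i(s)}\big)^{1/2}}\leq C\langle s\rangle^d,\qquad\langle s\rangle=(1+|s|^2)^{1/2}.
\end{equation}
Since the $\chi_i$ span $(\R^k)^*$ and have sum zero, we also have
\begin{equation}\label{eq:proper}
\max_i\chi_i(s)\geq|s|/C.
\end{equation}

The Fourier transform in $v$ decomposes the $L^2$ de Rham complex of $M$ into a direct integral of the complexes
\[
\dd_\xi=\dd_s+i\xi\wedge{},\qquad\xi\in(\R^d)^*.
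\]
They act on functions of $s\in\R^k$ with values in the exterior algebra on $\dd s_1,\dots,\dd s_k$, $e_1,\dots,e_d$, with the pointwise norm given by the metric. Let $\mc C_\xi$ be the subcomplex of smooth compactly supported forms. It is a core for $\dd_\xi$, by truncation and mollification.

We discard the null set of $\xi$ having a zero coordinate. Then $|\xi|_s\to\infty$ as $|s|\to\infty$, by \eqref{eq:jordan} and \eqref{eq:proper}. Let $\sigma_p(\xi)$ be the least nonzero singular value of $\dd_\xi$ in degree $p$.

\begin{lemma}\label{lem:floquet}
There are $R,C\geq1$ with the following property. Set
\[
m(\xi)=\vol\{s:|\xi|_s<R\},\qquad E_\lambda=\{\xi:|\xi|<R,\ \sigma_p(\xi)\leq\lambda\}.
\]
Then, for $0<\lambda\leq1$,
\[
C^{-1}\int_{E_\lambda}\frac{\dd\xi}{m(\xi)}\leq F_p(\lambda)\leq C\vol(E_\lambda).
\]
\end{lemma}

\begin{proof}
Let $\Pi_\xi$ be the spectral projection of $\dd_\xi^*\dd_\xi$ in degree $p$ for the interval $(0,\lambda^2]$, and let $N(\xi)$ be its rank. In a left-invariant orthonormal coframe, the curvature and the Christoffel symbols are constant. Such a coframe depends only on $s$, so the Weitzenb\"ock formula gives, on components in this coframe,
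\[
\dd_\xi^*\dd_\xi+\dd_\xi\dd_\xi^*\geq\tfrac12\Big(-\sum_a\partial_{s_a}^2+|\xi|_s^2\Big)-C.
\]
Hence the left side has discrete spectrum. By Neumann bracketing, $N(\xi)$ is at most a constant times the number of unit lattice cubes in $\R^k$ containing a point where $|\xi|_s^2\leq2C+2$. If $R$ is large enough, then $|\xi|_s<R$ throughout each such cube. Therefore
\begin{equation}\label{eq:count}
N(\xi)\leq Cm(\xi).
\end{equation}

Let $\pi(\xi)=\Tr(\mathbf 1_Q\Pi_\xi\mathbf 1_Q)$, where $Q=[0,1]^k$. By the Plancherel formula, $F_p(\lambda)=c\int\pi(\xi)\,\dd\xi$ for a constant $c>0$. Left translation by $s\in\R^k$ identifies the complexes of $\xi$ and $\rho(s)^\top\xi$ isometrically, so
\[
N(\xi)=\int_{\R^k}\pi(\rho(s)^\top\xi)\,\dd s.
\]
Both $m$ and Lebesgue measure are invariant under $\rho^\top$, and $\pi=0$ where $m=0$ by \eqref{eq:count}. Fubini's theorem now gives
\[
\int_{|\xi|<R}\frac{N(\xi)}{m(\xi)}\,\dd\xi=\int\pi(\xi)\,\dd\xi.
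\]
For $|\xi|<R$, we have $N(\xi)\geq1$ exactly on $E_\lambda$. Together with \eqref{eq:count}, this proves the lemma.
\end{proof}

\subsection{The lowest singular value}\label{ss:singular}

For $|\xi|<R$, we introduce logarithmic coordinates
\begin{equation}\label{eq:coordinates}
|\xi_i|=R_1e^{-x_i},\qquad R_1:=e^2R,\qquad\ell:=|x|.
\end{equation}
Thus $x_i\geq2$ for all $i$. We call an operator depending on $\xi$ \emph{moderate} if its norm is at most $\ell^C$, with $C$ independent of $\xi$.

\begin{proposition}\label{prop:singular}
There is $C>0$ such that
\[
\ell^{-C}e^{\beta_p(x)}\leq1+\sigma_p(\xi)^{-1}\leq\ell^Ce^{\beta_p(x)}.
\]
\end{proposition}

\begin{proof}
We construct a homotopy equivalence between $\mc C_\xi$ and $\mc S_x$ whose maps and homotopies are moderate. By the \emph{$s$-degree} of a form we mean its degree in $\dd s_1,\dots,\dd s_k$.

\smallskip
\emph{Step 1: a pointwise contraction.} Let $Z(s)$ be the vector metrically dual to $\xi$ above $s$, multiplied by $-i|\xi|_s^{-2}$. Then $i\xi(Z)=1$, so interior multiplication by $Z$ satisfies
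\[
\dd_\xi\iota_Z+\iota_Z\dd_\xi=1+\mc N,\qquad\mc N=\sum_a\dd s_a\wedge\iota_{\partial_{s_a}Z}.
\]
The operator $\mc N$ commutes with $\dd_\xi$ and raises the $s$-degree, so $\mc N^{k+1}=0$. Thus $\sh:=\iota_Z(1+\mc N)^{-1}$ acts pointwise in $s$ and satisfies
\begin{equation}\label{eq:contraction}
\dd_\xi\sh+\sh\dd_\xi=1,\qquad\|\sh(s)\|\leq C\sum_{j=1}^{k+1}|\xi|_s^{-j}.
\end{equation}
For the bound, note that the $s$-derivatives of the metric are bounded by a constant times the metric. Hence $Z$ and $\partial_{s_a}Z$ have length at most $C|\xi|_s^{-1}$.

For fixed $\xi$, the operator $\sh$ is bounded on $L^2$ and preserves $\mc C_\xi$. So $\mc C_\xi$ is exact, and its closed forms are dense among closed $L^2$ forms. Since $\mc C_\xi$ is a core, it follows that
\begin{equation}\label{eq:kappa-sigma}
\kappa_p(\mc C_\xi)=\sigma_p(\xi)^{-1}.
\end{equation}

\smallskip
\emph{Step 2: restriction to a polytope.} Let
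\[
P=\{s\in\R^k:\chi_i(s)\leq x_i\text{ for all }i\}.
\]
The map $s\mapsto(x_i-\chi_i(s))_i$ identifies $P$ with $P_x$. The set $P$ contains a fixed ball about the origin, and $|s|\leq C\ell$ on $P$ by \eqref{eq:proper}. Let $\mc C(P)$ be the complex of smooth forms on $P$ with differential $\dd_\xi$ and no boundary condition. It is exact by \eqref{eq:contraction}.

Take a smooth $\psi_0\colon\R\to[0,1]$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$, and put
\[
\psi(s)=\prod_i\psi_0(x_i-\chi_i(s)).
\]
Then $\psi$ is supported in the interior of $P$ and $|\dd\psi|\leq C$. On the support of $1-\psi$ we have
\[
\max_i|\xi_i|e^{\chi_i(s)}\geq\max\big(1,e^{|s|/C-\ell}\big),
\]
so \eqref{eq:jordan} gives $|\xi|_s\geq\ell^{-C}$ there. By \eqref{eq:contraction}, the operators
\[
\sh':=(1-\psi)\sh,\qquad\Phi:=1-\dd_\xi\sh'-\sh'\dd_\xi=\psi+\dd\psi\wedge\sh
\]
are moderate. They act on both $\mc C_\xi$ and $\mc C(P)$, and $\Phi$ maps $\mc C(P)$ into $\mc C_\xi$. Hence $\Phi$ is a homotopy inverse to the restriction $\mc C_\xi\to\mc C(P)$, with homotopy $\sh'$ on both sides.

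\smallskip
\emph{Step 3: reduction to constant forms.} Write $\chi_I=\sum_{i\in I}\chi_i$, and decompose a form on $P$ as $u=\sum_Iu_I\wedge e_I$, where $u_I$ is a form in $s$. By \eqref{eq:jordan}, we may replace the norm of $\mc C(P)$ by
\[
\|u\|^2=\sum_I\int_Pe^{2\chi_I}|u_I|^2\,\dd s,
\]
at the cost of a factor $\ell^C$. In this norm $\delta:=i\xi\wedge{}$ is uniformly bounded, since $|\xi_i|e^{\chi_i}\leq R_1$ on $P$.

Let $\Lambda$ be the exterior algebra on $e_1,\dots,e_d$, with differential $\delta$. Declare the $e_I$ orthogonal with $\|e_I\|=\max_Pe^{\chi_I}$. The inclusion of constant forms $\jmath\colon\Lambda\to\mc C(P)$ is a moderate chain map.

For each $I$, choose a point $a_I\in P$ where $\chi_I$ is maximal, and set
\[
P_I=a_I+\ell^{-1}(P-a_I)\subset P.
\]
The oscillation of $\chi_I$ on $P$ is at most $\ell$, so $\chi_I\geq\max_P\chi_I-1$ on $P_I$. Also $\vol(P_I)=\ell^{-k}\vol(P)$. For a $j$-form $w$ on $P$ with $j\geq1$, define
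\[
\mc I_Iw(s)=\frac1{\vol(P_I)}\int_{P_I}\int_0^1r^{j-1}\,\iota_{s-a}\,w\big(rs+(1-r)a\big)\,\dd r\,\dd a,
\]
and let $\mc I_I=0$ on functions. Set $\mc Iu=\sum_I\mc I_Iu_I\wedge e_I$. Let $\av u\in\Lambda$ be the vector whose $I$-th coefficient is the mean over $P_I$ of the degree zero part of $u_I$. The Poincar\'e lemma gives
\begin{equation}\label{eq:poincare}
\dd_s\mc I+\mc I\dd_s=1-\jmath\av.
\end{equation}

The map $\av$ is moderate by the Cauchy--Schwarz inequality. To estimate $\mc I$, note that for $s\in P$, $a\in P_I$ and $0\leq r\leq1$,
\[
\chi_I(s)\leq\chi_I\big(rs+(1-r)a\big)+1.
\]
With $g=e^{\chi_I}|w|$, Jensen's inequality therefore gives
\[
\int_Pe^{2\chi_I}|\mc I_Iw|^2
\leq\frac{C\ell^2}{\vol(P_I)}\int_0^1\!\!\int_P\!\int_Pg\big(rs+(1-r)a\big)^2\,\dd s\,\dd a\,\dd r
\leq C\ell^{k+2}\int_Pg^2.
\]
In the last step we integrate first in $s$ if $r\geq\frac12$, and first in $a$ otherwise. Thus $\mc I$ is moderate.

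Since the sets $P_I$ depend on $I$, the operator $\mc I$ need not anticommute with $\delta$. We correct this by iteration. By \eqref{eq:poincare}, the chain map
\[
\mc E:=1-\dd_\xi\mc I-\mc I\dd_\xi=\jmath\av-(\delta\mc I+\mc I\delta)
\]
is moderate. It lowers every positive $s$-degree by one, and it equals $\jmath\av$ in $s$-degree zero. Hence $\mc E^{k+1}=\jmath q$, where $q:=\av\mc E^k$ is a moderate chain map with $q\jmath=1$. Moreover,
\[
1-\jmath q=\dd_\xi\mc I'+\mc I'\dd_\xi,\qquad\mc I':=\mc I(1+\mc E+\dots+\mc E^k),
\]
and $\mc I'$ is moderate. So $\jmath$ is a homotopy equivalence of the required kind.

\smallskip
\emph{Step 4: identification with the simplex.} In the basis $\epsilon_I=\big(\prod_{j\in I}i\xi_j\big)e_I$ of $\Lambda$, the differential $\delta$ is the simplicial coboundary. By \eqref{eq:coordinates},
\[
\|\epsilon_I\|=R_1^{|I|}\max_{s\in P}\exp\Big(-\sum_{j\in I}(x_j-\chi_j(s))\Big)=R_1^{|I|}e^{-f_x(I)}.
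\]
Thus $\Lambda$ and $\mc S_x$ are isomorphic, with uniformly equivalent norms. We apply Lemma \ref{lem:homotopy} in both directions at each step, and conclude by \eqref{eq:kappa-sigma} and Lemma \ref{lem:simplex}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\mu$ be the infimum in \eqref{eq:main}. By Lemma \ref{lem:simplex}, we have $\mu\geq1$ and $\beta_p(x)\leq|x|/\mu$. In each orthant, \eqref{eq:coordinates} gives $\dd\xi=R_1^de^{-|x|}\dd x$. Hence
\begin{equation}\label{eq:tail}
\vol\{\xi:|\xi|<R,\ \ell\geq r\}\leq Cr^{d-1}e^{-r},\qquad r\geq1.
\end{equation}
Put $L=\log(1/\lambda)$, with $\lambda$ small. If $\xi\in E_\lambda$, then Proposition \ref{prop:singular} gives
\[
L\leq\ell/\mu+C\log\ell.
\]
If $\mu=\infty$, this forces $\ell\geq\lambda^{-1/C}$. If $\mu<\infty$, it forces $\ell\geq\mu L-C'\log L$. In both cases, the upper bound for $F_p$ follows from \eqref{eq:tail} and Lemma \ref{lem:floquet}.

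Now let $\mu<\infty$. By continuity of $\beta_p$, there is $x_*\in\R_+^d$ with $|x_*|=\mu$ and $\beta_p(x_*)\geq1$. Consider the $\xi$ whose logarithmic coordinates lie in the cube
\[
(L+B\log L)\,x_*+[b,b+1]^d.
\]
Here $b$ is a constant large enough to ensure $|\xi|<R$, and $B$ is chosen below. On this cube we have $\ell=\mu(L+B\log L)+O(1)$, and the Lipschitz property gives $\beta_p(x)\geq L+B\log L-O(1)$. If $B$ is large, Proposition \ref{prop:singular} shows that all these $\xi$ belong to $E_\lambda$.

They fill a set of volume at least $c\lambda^\mu L^{-\mu B}$. Also $m(\xi)\leq C\ell^k$, by \eqref{eq:jordan} and \eqref{eq:proper}. Lemma \ref{lem:floquet} now gives $F_p(\lambda)\geq c\lambda^\mu L^{-\mu B-k}$. This proves \eqref{eq:main} and \eqref{eq:two-sided}.

Finally, we use \eqref{eq:laplace}. The lower bound for $\Theta_p$ follows from
\[
\Theta_p(t)\geq e^{-1}(F_{p-1}+F_p)(t^{-1/2}).
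\]
For the upper bound, we integrate by parts on a small interval $(0,\lambda_0]$, and bound the rest of the integral by $e^{-(t-1)\lambda_0^2}\Theta_p(1)$. \qed

\subsection{Proofs of Theorem \ref{thm:one-forms} and Corollary \ref{cor:transcendental}}

\begin{proof}[Proof of Theorem \ref{thm:one-forms}]
Here $P_x$ is a segment $\{y+s\chi:0\leq s\leq\tau\}$, where $\chi=(\chi_1,\dots,\chi_d)$. Let $u_i=f_x(\{i\})\geq0$. Since the segment cannot be extended inside $\R_+^d$, there are indices $i_\pm$ with $\pm\chi_{i_\pm}>0$ and $u_{i_\pm}=0$. Conversely, any $\tau\geq0$ and $u\in\R_+^d$ with this property arise from some $x$. Evaluating at the endpoints of the segment gives
\[
|x|=h\tau+\sum_iu_i,\qquad
f_x(\{i,j\})=u_i+u_j+
\begin{cases}0,&\chi_i\chi_j\geq0,\\ \tau\min(|\chi_i|,|\chi_j|),&\chi_i\chi_j<0.\end{cases}
\]

The complex $K_0(x)$ contains the vertices $i_\pm$. Hence $\beta_0=0$ and $\nu_0=\infty$. As soon as a vertex $i$ appears in $K_r(x)$, it is joined to $i_+$ if $\chi_i\geq0$, and to $i_-$ if $\chi_i\leq0$. Thus $\widetilde H_0(K_r(x))$ is generated by $[i_+]-[i_-]$, and $\beta_1(x)$ is the first value of $r$ at which this class vanishes. It follows that $\beta_1(x)\geq1$ if and only if
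\begin{equation}\label{eq:constraints}
\begin{aligned}
u_i&\geq1&&\text{whenever }\chi_i=0,\\
u_i+u_j+\tau\min(|\chi_i|,|\chi_j|)&\geq1&&\text{whenever }\chi_i\chi_j<0.
\end{aligned}
\end{equation}

Applied to the pair $i_+,i_-$, these constraints give $\tau\geq1/\chi_*$. Pairing each $i$ such that $\chi_i\neq0$ with the index $i_\pm$ of opposite sign, we get $u_i\geq\max(0,1-\tau|\chi_i|)$, and this also holds when $\chi_i=0$.

Conversely, let $\tau\geq1/\chi_*$ and $u_i=\max(0,1-\tau|\chi_i|)$. Then $u_1=u_d=0$, so these data come from some $x$, and they satisfy \eqref{eq:constraints}. The formula now follows from Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:transcendental}]
Suppose that the exponents are $a,b,-b,-a$, with $a>b>0$. We must minimize $(a+b)\tau+2\max(0,1-b\tau)$ over $\tau\geq1/a$. This function is increasing, so
\[
\nu_1=3-b/a.
\]
For the given matrix, $e^a=2+\sqrt3$ and $e^b=(3+\sqrt5)/2$. A common positive power of these numbers would be a unit greater than $1$ in $\Q(\sqrt3)\cap\Q(\sqrt5)=\Q$, which is impossible. Thus $b/a$ is irrational, and it is transcendental by the Gelfond--Schneider theorem. Replacing the two blocks by positive powers multiplies $b/a$ by an arbitrary positive rational number, which gives the density statement.
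\end{proof}

\section{Nilpotent covers}\label{s:nilpotent}

\subsection{Floquet theory for the Heisenberg group}\label{ss:heisenberg}

Let $\HH$ be the group generated by $\sx,\sy,\sz$, where $\sz$ is central and $\sy\sx=\sz\sx\sy$. For $\theta\in[-\pi,\pi]$ and $\phi\in\R/2\pi\Z$, it acts on $\ell^2(\Z)$ by
\[
(\sx u)(n)=e^{i(\phi+n\theta)}u(n),\qquad(\sy u)(n)=u(n+1),\qquad\sz=e^{i\theta}.
\]
Fix $\theta$. The bounded measurable families of operators $(a_\phi)$ that are covariant, meaning $\sy a_\phi\sy^{-1}=a_{\phi+\theta}$, form a von Neumann algebra with finite trace
\[
\Tr_\theta a=\frac1{2\pi}\int\langle a_\phi\delta_0,\delta_0\rangle\,\dd\phi.
\]
On $\C\HH$, the mean of $\Tr_\theta$ over $\theta$ is the canonical trace. Hence, for a column $T$ with entries in $\C\HH$,
\begin{equation}\label{eq:heis-density}
F_T(\lambda)=\frac1{2\pi}\int_{-\pi}^\pi N_\theta(\lambda)\,\dd\theta,\qquad
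N_\theta(\lambda):=\Tr_\theta\mathbf 1_{[0,\lambda^2]}(T^*T)\leq1.
\end{equation}

Let $J$ be a fixed proper arc of the circle, and let $\theta\neq0$ be small. A \emph{passage} through $J$ is a maximal interval of integers $n$ with $\phi+n\theta\in J$. The probability in $\phi$ that a passage starts at $n=0$ is $|\theta|/2\pi$. Therefore, if we choose covariantly one nonzero vector supported in each passage, the projection onto their closed span has trace $|\theta|/2\pi$. Different passages are separated by many sites, so the images of these vectors under the operators below have disjoint supports.

\subsection{Logarithmic decay}\label{ss:log}

\begin{lemma}\label{lem:log}
The element $T=\sy-1-\sx$ is injective on $\ell^2(\HH)$, and $F_T(\lambda)\geq c|\log\lambda|^{-2}$ for small $\lambda$.
\end{lemma}

\begin{proof}
Every nonzero element of the complex group ring of a torsion-free elementary amenable group is injective on $\ell^2$, by \cite{Linnell}.

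Let $\theta>0$ be small and take $J=[\pi/2,5\pi/6]$. On each passage, solve
\[
u(n+1)=(1+e^{i(\phi+n\theta)})u(n)
\]
with first value $1$, and extend $u$ by zero. The function $\log|1+e^{is}|$ is smooth on $J$, positive for $s<2\pi/3$, and negative for $s>2\pi/3$. Comparing sums with integrals, we see that both end values of $|u|$ are at most $Ce^{-c/\theta}\max|u|$. Since $Tu$ vanishes except at the two ends, we get $\|Tu\|\leq Ce^{-c/\theta}\|u\|$.

By (F4), $N_\theta(\lambda)\geq\theta/2\pi$ for $0<\theta\leq c'|\log\lambda|^{-1}$. The result follows from \eqref{eq:heis-density}.
\end{proof}

\subsection{An irrational exponent}

We now replace the rapidly decaying quasimodes of Lemma \ref{lem:log} by quasimodes that decay like a power. The power is a coefficient of the operator.

\begin{lemma}\label{lem:irrational}
Let $b=5\pm\sqrt2$ and $\zeta=\pm i$, with independent signs. Put
\[
f=(\sx-1)+\zeta(\sz-1),\qquad g=f+b(\sz-1),\qquad S=g\sy-f,
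\]
and let $T$ be the column with entries $S$, $(\sx-1)^7$, $(\sz-1)^7$. Then
\[
F_T(\lambda)\asymp\lambda^{2/\gamma}\quad(\lambda\to0),\qquad\gamma:=\frac{4+6b}7.
\]
\end{lemma}

\begin{proof}
Note that $1<b<7$ and $2<\gamma<7$. For any fixed $\theta_0>0$, the last entry of $T$ shows that $N_\theta(\lambda)=0$ if $|\theta|\geq\theta_0$ and $\lambda$ is small. We may thus assume that $\theta\neq0$ is small.

Take $J=[-\varepsilon,\varepsilon]$, with $\varepsilon$ small and fixed. Label the sites of a passage by the real numbers $m$ such that $\phi+n\theta\equiv m\theta$ and $|m\theta|\leq\varepsilon$. Consecutive sites have labels $m$ and $m+1$. Let $m_0$ be the label in $[0,1)$. The elements $f$ and $g$ act by multiplication, and
\[
f(m)=i\theta(m+\zeta)\big(1+O(|\theta|\langle m\rangle)\big),\qquad
\frac{g(m)}{f(m)}=1+\frac b{m+\zeta}+O(|\theta|).
\]
Hence $|f(m)|\asymp|g(m)|\asymp|\theta|\langle m\rangle$, and $\log|g/f|=b/m+O(m^{-2}+|\theta|)$ for $|m|\geq1$. A passage has $O(|\theta|^{-1})$ sites. So the solution of $g(m)w(m+1)=f(m)w(m)$ with $w(m_0)=1$ satisfies
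\[
|w(m)|\asymp\langle m\rangle^{-b}
\]
throughout the passage. Write an arbitrary function there as $u=wv$. If $m$ and $m+1$ belong to the passage, then
\begin{equation}\label{eq:gradient}
|Su(m)|=|f(m)w(m)|\,|v(m+1)-v(m)|\asymp|\theta|\langle m\rangle^{1-b}|v(m+1)-v(m)|.
\end{equation}
In the next two estimates, norms are taken over one passage, and that of $Su$ is taken over the sites in \eqref{eq:gradient}.

First, sum \eqref{eq:gradient} over the sites $j$ between $m_0$ and $m$. Since $b>1$, this gives
\[
\langle m\rangle^{-b}|v(m)-v(m_0)|\leq\frac C{|\theta|\langle m\rangle}\sum_j|Su(j)|.
\]
By Hardy's inequality for Ces\`aro means,
\begin{equation}\label{eq:hardy}
\|u-u(m_0)w\|\leq C|\theta|^{-1}\|Su\|.
\end{equation}

Second, put $r=|\theta|^{-6/7}$, so that
\[
(|\theta|r)^7=|\theta|,\qquad|\theta|r^{1/2-b}=|\theta|^\gamma.
\]
The sites with $|m|\leq3r$ belong to the passage. For $m\in[r,2r]$, \eqref{eq:gradient} and the Cauchy--Schwarz inequality give $|v(m)-v(m_0)|\leq C|\theta|^{-\gamma}\|Su\|$. On the same interval $|\sx-1|^7\asymp|\theta|$, so
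\[
\min_{m\in[r,2r]}|v(m)|\leq C|\theta|^{-\gamma}\|(\sx-1)^7u\|.
\]
Therefore
\begin{equation}\label{eq:center}
|u(m_0)|\leq C|\theta|^{-\gamma}\big(\|Su\|+\|(\sx-1)^7u\|\big).
\end{equation}

Outside the passages, $|\sx-1|$ is bounded below. Summing the squares of \eqref{eq:hardy} and \eqref{eq:center} over all passages, we obtain $\|u\|\leq C|\theta|^{-\gamma}\|Tu\|$ for every $u\in\ell^2(\Z)$. If $u(m_0)=0$ in every passage, we obtain the stronger bound $\|u\|\leq C|\theta|^{-1}\|Tu\|$. By (F4),
\begin{equation}\label{eq:N-upper}
N_\theta(\lambda)=0\ \text{ if }|\theta|^\gamma>C\lambda,\qquad
N_\theta(\lambda)\leq\frac{|\theta|}{2\pi}\ \text{ if }|\theta|>C\lambda.
\end{equation}

For the lower bound, take $v=1$ for $|m|\leq r$, $v=0$ for $|m|\geq2r$, and $v$ affine in between. Then $u=wv$ has norm comparable to $1$, and
\begin{align*}
\|Su\|^2&\leq C\theta^2r^{1-2b}=C|\theta|^{2\gamma},\\
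\|(\sx-1)^7u\|^2&\leq C\theta^{14}r^{15-2b}=C|\theta|^{2\gamma},\\
\|(\sz-1)^7u\|^2&\leq C\theta^{14}\leq C|\theta|^{2\gamma}.
\end{align*}
Thus $N_\theta(\lambda)\geq|\theta|/2\pi$ if $|\theta|^\gamma\leq\lambda/C$. Combining this with \eqref{eq:N-upper} and \eqref{eq:heis-density}, we find
\[
C^{-1}\lambda^{2/\gamma}\leq F_T(\lambda)\leq C(\lambda+\lambda^{2/\gamma}).
\]
Since $\gamma>2$, this finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nilpotent}}\label{ss:realization}

We first pass to integer coefficients. In Lemma \ref{lem:irrational}, replace each coefficient in $\Z[i,\sqrt2]$ by the integer $4\times4$ matrix of multiplication on this ring. After constant invertible changes of basis, the resulting matrix over $\Z\HH$ is the direct sum of the four operators in that lemma. By (F3), it is injective and its spectral density is comparable to $\lambda^\nu$, where
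\[
\nu=\min_{b=5\pm\sqrt2}\frac{14}{4+6b}=\frac7{17+3\sqrt2}.
\]
Let $T$ be either this matrix or the element of Lemma \ref{lem:log}.

Next, $\Gamma$ contains $\HH$. Indeed, it has a torsion-free nilpotent subgroup of finite index, which is not Abelian. In that subgroup, take a noncentral element $\sx$ of the second center, and an element $\sy$ not commuting with it. Their commutator is central and has infinite order. The resulting homomorphism from $\HH$ is injective, since every nontrivial normal subgroup of $\HH$ meets its center nontrivially. By (F2), we may regard $T$ as a matrix over $\Z\Gamma$.

We now use the standard realization by attaching cells. The group $\Gamma$ is finitely presented. Take the wedge of a presentation complex with one $3$-sphere for each row of $T$. For each column, attach a $4$-cell along the corresponding $\Z\Gamma$-combination of these spheres. This gives a finite $4$-complex $X$ with $\pi_1(X)=\Gamma$, $c_4=T$ and $c_5=0$.

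Thicken $X$ to a compact smooth $13$-manifold $N$ with handles of index at most $4$, and let $M_0=\partial N$. Dually, $N$ is obtained from a collar of $M_0$ by attaching handles of index at least $9$. Hence $\pi_1(M_0)=\Gamma$ and $b_4^{(2)}=0$. By (F1), the function $F_3$ of $M_0$ is equivalent to $F_T$, and $F_4$ vanishes near zero. Parts (i) and (ii) follow from \eqref{eq:laplace}.

It remains to recall why the conjecture holds for virtually Abelian groups. By (F1) and (F2), it suffices to consider a matrix $T$ over $\C\Z^d$. By Floquet theory, $F_T(\lambda)-F_T(0)$ is a finite sum of volumes of fibers of globally subanalytic families. By \cite{CLR}, such a volume is a polynomial in globally subanalytic functions of $\lambda$ and their logarithms. Using Puiseux expansions, we see that $F_T(\lambda)-F_T(0)$ either vanishes near zero or is asymptotic to $c\lambda^r|\log\lambda|^j$, with $r\in\Q$ and $j\geq0$. Since it tends to zero, $r>0$. \qed

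\subsection{Proof of Theorem \ref{thm:aspherical}}

Let $X$ be the complex of \S\ref{ss:realization} for $\Gamma=\HH$ and $T=\sy-1-\sx$. Replace it by a homotopy equivalent finite simplicial complex of dimension $4$, subdivide barycentrically, and let $L$ be the universal cover. Then $L$ is a flag complex, and $\HH$ permutes its simplices freely with finitely many orbits. By homotopy invariance and Lemma \ref{lem:log}, its top differential $\partial_L$ is injective on $\ell^2$-chains and satisfies
\begin{equation}\label{eq:L}
F_{\partial_L}(\lambda)\geq c|\log\lambda|^{-2}.
\end{equation}

Let $A_L$ be the group generated by the vertices of $L$, where adjacent vertices commute, and set $G=A_L\rtimes\HH$. The Salvetti complex $\Sigma$ of $A_L$ is the union of the tori $(S^1)^\sigma$ over the simplices $\sigma$ of $L$. It is aspherical, being an increasing union of Salvetti complexes of finite flag complexes \cite{CD}. The group $\HH$ fixes its vertex and permutes its other cells freely.

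Let $E\HH$ be the real Heisenberg group, and let $B\HH=E\HH/\HH$, a closed $3$-manifold. Then $(E\HH\times\Sigma)/\HH$ is aspherical with fundamental group $G$. It is obtained from $B\HH$ by attaching one copy of $E\HH\times D^{j+1}$ along $E\HH\times S^j$ for each orbit of $j$-simplices of $L$. Since $E\HH$ is contractible, we may replace each copy by a single cell. This gives a finite aspherical $5$-complex $Y$ with $\pi_1(Y)=G$.

In degrees $j+1=4,5$, the chain modules of its universal cover are $\Z G\otimes_{\Z\HH}C_j(L)$. The differential $\partial=c_5$ is that of the Salvetti complex:
\[
\partial[v_0,\dots,v_4]=\sum_i(-1)^i(v_i-1)[v_0,\dots,\widehat{v_i},\dots,v_4].
\]
Extend $\partial_L$ to these modules, which preserves \eqref{eq:L} by (F2). For $j=3,4$, define a $\Z G$-linear map on $j$-simplices by
\[
W_j[\sigma]=\Big(\prod_{v\in\sigma}(v-1)\Big)[\sigma].
\]
The vertices of a simplex commute, so
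\begin{equation}\label{eq:intertwine}
W_3\,\partial=\partial_LW_4.
\end{equation}

Each $W_j$ is diagonal, and the vertices of a simplex generate a free Abelian group of rank at most $5$. If $\prod_{v\in\sigma}|e^{i\theta_v}-1|\leq\lambda\leq1$, then one factor is at most $\lambda^{1/5}$. Hence $W_j$ is injective with dense range, and $F_{W_j}(\lambda)\leq C\lambda^{1/5}$. By \eqref{eq:intertwine}, $\partial$ is injective, so $F_4=F_\partial$. Finally, (F3) gives
\[
F_{\partial_L}\big(\lambda^2/\|W_4\|\big)\leq F_{W_3\partial}(\lambda^2)\leq C\lambda^{1/5}+F_4(\lambda).
\]
The theorem now follows from \eqref{eq:L}. \qed

\end{document}
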